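\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb, hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defe}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{exam}[thm]{Example}
\newtheorem{ntn}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\GG}{[G,G]}
\newcommand{\tG}{\tilde{G}}
\newcommand{\tx}{\tilde{x}}
\newcommand{\uG}{[G,G]^{\mathrm{true}}}
\newcommand{\pet}{\Pi_{\mathrm{et}}}
\newcommand{\pcent}{\Pi_{\mathrm{cent}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\ra}{\rightarrow}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Finiteness of the true commutator]{Finiteness of the true commutator by counting components}
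\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Kamgarpour's theorem, conjectured by
Drinfeld, that the \'etale central covers of a connected algebraic
group $G$ restrict to covers of $\GG$ of bounded degree. The bound is
the number of connected components of one explicit variety. Counting
components with multiplicity gives a bound for all central covers.
\end{abstract}
\maketitle

{\small \setcounter{tocdepth}{1} \tableofcontents}

\section{Introduction}

In geometric character theory, finite central extensions of an
algebraic group play the part of one-dimensional characters. Unlike
characters, they can remain nontrivial on the commutator subgroup, as
the isogeny $\mathrm{SL}_2\ra \mathrm{PGL}_2$ shows. Drinfeld predicted
that a single finite cover of the commutator subgroup trivializes all
of them at once.

Let $G$ be a connected algebraic group, not necessarily affine, over a
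perfect field $k$. Let $\pet(G)$ be the inverse limit of the kernels of
its \'etale central covers. The inclusion $i:\GG\inj G$ induces a
homomorphism
\[
\pet(i):\pet(\GG)\ra \pet(G).
\]
Drinfeld's conjecture is the following statement, proved by Kamgarpour
\cite[Theorem 1.2]{K}.

\begin{thm}\label{t:main}
The homomorphism $\pet(i)$ has finite image.
\end{thm}

Our goal is to deduce this theorem from the fact that a variety has
finitely many connected components. Put $n=2\dim G$ and consider the
closed subscheme
\begin{equation}\label{e:X}
X:=\{(g_1,h_1,\dots,g_n,h_n)\in G^{2n} \;:\; [g_1,h_1]\cdots[g_n,h_n]=1\}.
\end{equation}
Given an \'etale central cover $\tG\ra G$, lift a point of $X$ to
$\tG^{2n}$ and evaluate the product of commutators there. The result is
a locally constant function on $X$, and its values are exactly the
elements of the kernel that lie in $[\tG,\tG]$. So the number of these
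elements is at most the number of components of $X$, whatever the
cover. This is the whole idea of the proof.

Kamgarpour also bounds the degrees of restrictions of central covers
with nonreduced kernel \cite[Theorem 3.4]{K}. We obtain this stronger
statement by counting the components of $X$ with multiplicity. Both
of our bounds can be attained, see Example \ref{ex:heisenberg}.

\begin{rem}
The only earlier proof known to us is the one in \cite[\S 3.1]{K}. It
descends the commutator map of $\tG$ to a morphism on $G\times G$,
chooses a subvariety of $G^{2n}$ that is generically finite over $\GG$,
and compares degrees. We share two classical facts with that proof:
commutator length in an algebraic group is bounded, and commutators do
not see central factors. The difference is that we apply the length
bound to $\tG$ rather than to $G$, and look at the fibre over the
identity rather than the generic fibre. As a result, Theorem
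\ref{t:main} needs no descent, no auxiliary subvariety and no
comparison of function fields. For nonreduced kernels we do use
descent, together with generic flatness. There our argument is no
shorter than Kamgarpour's, but its constant involves no choices.
\end{rem}

\begin{rem}
The locally constant function above is not new. The scheme $X$
parametrizes homomorphisms from the fundamental group of a surface of
genus $n$ to $G$, and for Lie groups our function is the obstruction
class used by Goldman \cite{Goldman} and Li \cite{Li}; see also
\cite[\S 2]{HL}. These authors use a known fundamental group to find
the components of $X$. We use the components of $X$ to bound an unknown
group.
\end{rem}

\subsection{Organization of the text}
In \S\ref{s:covers} we recall the definitions. Theorem \ref{t:main} is
proved in \S\ref{ss:etale}, and nonreduced kernels are treated in
\S\ref{ss:general}. In \S\ref{s:true} we read off the true commutator
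of $G$ and compute an example. No result of \cite{K} is used. We do not
revisit the lifting criterion \cite[Proposition 3.7]{K} or its
applications to the stacky abelianization.

\section{Central covers of algebraic groups}\label{s:covers}

\begin{ntn}
An algebraic group is a smooth group scheme of finite type over $k$.
Kernels, intersections and fibres are scheme-theoretic. The order of a
finite group scheme $A$ is $|A|:=\dim_k\cO(A)$. We write
$[g,h]=g^{-1}h^{-1}gh$. For an algebraic group $E$, the subgroup
$[E,E]$ is the reduced closure of the commutator subgroup of
$E(\bar k)$.
\end{ntn}

\subsection{Fundamental group schemes}
The definitions in this section are those of \cite{K}.

\begin{defe}
A {\it central cover} of $G$ is a surjective homomorphism
$\pi:\tG\ra G$ of connected algebraic groups whose kernel $A$ is finite
and central. It is {\it \'etale} if $A$ is \'etale.
\end{defe}

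Such a $\pi$ is an $A$-torsor, so it is finite and faithfully flat of
degree $|A|$. A homomorphism $G_1\ra G_2$ over $G$ between two central
covers is an isogeny, for reasons of dimension. There is at most one,
since the ratio of two of them is a pointed morphism from a connected
reduced scheme to a finite one. Any two central covers $G_1,G_2$ are
dominated by $(G_1\times_G G_2)^0_\red$, which is \'etale if they are.
Thus the kernels form a directed inverse system with faithfully flat
transition maps. Its limit is denoted by $\pcent(G)$, and the limit
over \'etale covers by $\pet(G)$.

\subsection{Restriction to the commutator subgroup}

\begin{ntn}\label{n:restriction}
For a central cover $\pi:\tG\ra G$ with kernel $A$, set
\[
H:=\big(\pi^{-1}(\GG)\big)^0_\red,\qquad B:=A\cap H,\qquad d(\tG):=|B|.
\]
Then $H\ra\GG$ is a central cover with kernel $B$, called the
{\it restriction} of $\tG$. It is \'etale if $\tG$ is.
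\end{ntn}

By definition, the component of $\pet(i)$ indexed by $\tG$ is the
composition $\pet(\GG)\onto B\inj A$. Therefore
\begin{equation}\label{e:image}
\mathrm{im}\,\pet(i)=\varprojlim B,
\end{equation}
where the limit is over the \'etale central covers of $G$. The same
holds for $\pcent(i)$, with the limit over all central covers.

\section{Bounding the degree of a restriction}\label{s:bound}

Put $m=\dim G$ and $n=2m$, and let $X$ be the scheme \eqref{e:X}.

\subsection{\'Etale covers}\label{ss:etale}

Let $\nu(G)$ be the number of connected components of $X_{\bar k}$. It
is finite because $X$ is of finite type.

\begin{thm}\label{t:etale}
Every \'etale central cover $\tG\ra G$ satisfies $d(\tG)\le \nu(G)$.
\end{thm}

The proof rests on a classical lemma (compare
\cite[I.2.2]{Borel}), which we prove for completeness. For a group $E$,
define
\[
c_r:E^{2r}\ra [E,E],\qquad
(g_1,h_1,\dots,g_r,h_r)\mapsto [g_1,h_1]\cdots[g_r,h_r].
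\]

\begin{lemma}\label{l:length}
Let $E$ be a connected algebraic group of dimension $m$ over an
algebraically closed field. Then $c_m$ is dominant and $c_{2m}$ is
surjective. In particular, $[E,E]$ is irreducible.
\end{lemma}

\begin{proof}
Let $Y_r$ be the closure of the image of $c_r$. The sets
$\{1\}=Y_0\subseteq Y_1\subseteq\cdots$ are irreducible and of
dimension at most $m$, so $Y_r=Y_{r+1}$ for some $r\le m$. This $Y_r$
is stable under right multiplication by commutators, so it contains all
products of commutators. Hence $Y_r=Y_m=[E,E]$.

By Chevalley's theorem, the image of $c_m$ contains a dense open subset
$U$ of $[E,E]$. For every $h\in[E,E]$ the dense open sets $U$ and
$hU^{-1}$ meet. Thus $U\cdot U=[E,E]$, and $c_{2m}$ is surjective.
\end{proof}

\begin{rem}\label{r:H}
In Convention \ref{n:restriction} we have $H=[\tG,\tG]$. Indeed,
$[\tG,\tG]$ is connected, reduced and maps onto $\GG$. So it is a closed
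subgroup of the irreducible group $H$, and has the same dimension.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:etale}]
As $k$ is perfect, the formation of $H$ and $B$ commutes with extension
to $\bar k$. So we may assume $k=\bar k$ and identify varieties with
their sets of points. Then $B$ is a finite group with $d(\tG)$
elements. For $b\in B$, let $X_b$ be the image in $G^{2n}$ of
\[
\{\tx\in\tG^{2n} : c_n(\tx)=b\}.
\]
We make four observations.
\begin{enumerate}
\item Each $X_b$ is closed, because $\tG^{2n}\ra G^{2n}$ is finite.
\item The $X_b$ are disjoint: since $A$ is central, $c_n(\tx)$ depends
only on the image of $\tx$ in $G^{2n}$.
\item Their union is $X$: the image of $\tx$ lies in $X$ if and only if
$c_n(\tx)$ lies in $A\cap[\tG,\tG]=B$.
\item Each $X_b$ is nonempty, by Lemma \ref{l:length} applied to $\tG$,
which has dimension $m$.
\end{enumerate}
Hence $X$ has at least $d(\tG)$ connected components.
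\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By Theorem \ref{t:etale}, there is an \'etale central cover $G_0$ with
$d(G_0)$ maximal. Let $H_0$ be its restriction, with kernel $B_0$. If an
\'etale central cover $\tG$ dominates $G_0$, then $H\ra H_0$ is an
isogeny of degree $d(\tG)/d(G_0)\le 1$, so it is an isomorphism. Such
covers are cofinal. By \eqref{e:image}, the image of $\pet(i)$ is
isomorphic to $B_0$, whose order is at most $\nu(G)$.
\end{proof}

\subsection{Arbitrary central covers}\label{ss:general}

To detect a nonreduced kernel we count with multiplicities. Set
\[
\mu(G):=\sum_\eta \length \cO_{X_{\bar k},\eta},
\]
where $\eta$ runs over the generic points of the irreducible components
of $X_{\bar k}$. This is a finite sum of lengths of Artinian rings.

\begin{thm}\label{t:general}
Every central cover $\tG\ra G$ satisfies $d(\tG)\le\mu(G)$.
\end{thm}

We use two standard results. The first is faithfully flat descent: an
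invariant morphism out of a torsor factors uniquely through the base
\cite[VIII, \S 5]{SGA1}. The second is generic flatness: a morphism of
finite type to an integral noetherian scheme is flat over a dense open
subset \cite[6.9.1]{EGA}.

\begin{rem}\label{r:descent}
Since $A$ is central, $c_r:\tG^{2r}\ra H$ is invariant under $A^{2r}$.
It therefore descends to a morphism $\gamma_r:G^{2r}\ra H$ lifting
$c_r:G^{2r}\ra\GG$, as in \cite[Remark 3.6]{K}. By uniqueness of
descent, $\gamma_{2m}(x,y)=\gamma_m(x)\gamma_m(y)$. Moreover,
$X=\gamma_n^{-1}(B)$ as schemes.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:general}]
Again we may assume $k=\bar k$. By Lemma \ref{l:length}, $\gamma_m$ is
dominant. Choose a dense open $U\subseteq H$ such that
$W:=\gamma_m^{-1}(U)\ra U$ is flat and surjective. On the open set
$V:=W\times W$, the morphism $\gamma_n$ is the composition
\[
W\times W\ra U\times U\ra H.
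\]
The second arrow is flat, because multiplication in $H$ is flat. It is
surjective because $U\cdot U=H$, as in the proof of Lemma
\ref{l:length}. By base change, $X\cap V\ra B$ is flat and surjective.

The preimage in $X\cap V$ of a point $b\in B$ is a nonempty open subset
of $X$, so it contains the generic point $\eta_b$ of an irreducible
component of $X$. The local homomorphism $\cO_{B,b}\ra\cO_{X,\eta_b}$ is
flat, hence faithfully flat, so it preserves strict inclusions of
ideals. As the points $\eta_b$ are distinct,
\[
d(\tG)=\sum_{b}\length\cO_{B,b}\le\sum_{b}\length\cO_{X,\eta_b}\le\mu(G).
\qedhere
\]
\end{proof}

\begin{cor}
The image of $\pcent(\GG)\ra\pcent(G)$ is a finite group scheme of order
at most $\mu(G)$.
\end{cor}

\begin{proof}
Repeat the proof of Theorem \ref{t:main} with Theorem \ref{t:general}
in place of Theorem \ref{t:etale}.
\end{proof}

\section{The true commutator}\label{s:true}

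The {\it true commutator} $\uG$ is the \'etale central cover of $\GG$
corresponding to the finite quotient $\mathrm{im}\,\pet(i)$ of
$\pet(\GG)$. The proof of Theorem \ref{t:main} identifies it:
\[
\uG=H_0=[G_0,G_0]
\]
for any \'etale central cover $G_0$ with $d(G_0)$ maximal. This
description gives at once the properties listed in \cite[\S 1]{K}.

\begin{cor}
The true commutator is a connected \'etale central cover of $\GG$, of
degree at most $\nu(G)$. The commutator map of $G$ lifts to it, and
every central extension of $G$ by a finite \'etale group scheme splits
after pullback to it.
\end{cor}

\begin{proof}
The first assertion follows from Theorem \ref{t:etale}. The lift is the
morphism $\gamma_1$ of Remark \ref{r:descent} for the cover $G_0$. Given
an extension $E\ra G$ as in the statement, choose an \'etale central
cover $\tG$ dominating both $G_0$ and the neutral component $E^0$. The
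homomorphism $H_0\cong H\inj\tG\ra E$ splits the pullback.
\end{proof}

\begin{exam}\label{ex:heisenberg}
We compute a case of the construction in \cite[Example 3.2]{K}. Let $k$
be algebraically closed of characteristic $p>0$. Let $\tG$ be the
Heisenberg group, with coordinates $(x,y,z)$ and commutator
\[
[(x,y,z),(x',y',z')]=(0,0,xy'-x'y).
\]
Let $P$ be a nonzero additive polynomial, let $A$ be its kernel in the
center $\Ga$ of $\tG$, and put $G:=\tG/A$. Then $d(\tG)=\deg P$. As a
variety, $G$ is the affine space with coordinates $(x,y,P(z))$, and $X$
is the hypersurface
\[
P(q)=0,\qquad q:=\sum_{j=1}^{6}(x_jy_j'-x_j'y_j).
\]
The polynomials $q-a$, for $a\in k$, are irreducible and have disjoint
zero sets. Hence $\nu(G)$ is the number of distinct roots of $P$, and
$\mu(G)=\deg P$.

Thus Theorem \ref{t:general} is an equality for this cover. If $P$ is
separable, so is Theorem \ref{t:etale}, and the true commutator of $G$
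is the cover $P:\Ga\ra\Ga=\GG$. If $P(z)=z^p$, then $\nu(G)=1$ while
$d(\tG)=p$, so the multiplicities in Theorem \ref{t:general} cannot be
dropped.
\end{exam}

\begin{thebibliography}{SGA1}

\bibitem[Bor]{Borel}
A. Borel, {\it Linear algebraic groups}, 2nd ed., Graduate Texts in
Mathematics 126, Springer, 1991.

\bibitem[EGA]{EGA}
A. Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique IV,
seconde partie}, Publ. Math. IH\'ES {\bf 24} (1965).

\bibitem[Gol]{Goldman}
W. M. Goldman, {\it Topological components of spaces of
representations}, Invent. Math. {\bf 93} (1988), 557--607.

\bibitem[HL]{HL}
N.-K. Ho and C.-C. M. Liu, {\it Connected components of the space of
surface group representations}, arXiv:math/0303255.

\bibitem[Kam]{K}
M. Kamgarpour, {\it Stacky abelianization of algebraic groups},
Transform. Groups {\bf 14} (2009). Numbering refers to arXiv:0711.3023.

\bibitem[Li]{Li}
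J. Li, {\it The space of surface group representations}, Manuscripta
Math. {\bf 78} (1993), 223--243.

\bibitem[SGA1]{SGA1}
A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental},
Lecture Notes in Mathematics 224, Springer, 1971.

\end{thebibliography}

\end{document}
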